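\documentclass[prl,amsmath,amssymb]{revtex4}

\newcommand{\ket}[1]{| #1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Selection Rule and Exact Decay Laws for the Displacement Echo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fidelity of a wave packet under a phase space displacement has been predicted to decay at the Lyapunov rate in every uniformly hyperbolic system. We compute it for deterministic uniformly hyperbolic kicked rotors, with rigorous error bounds, up to almost twice the Ehrenfest time. We assume that the unstable manifolds have no caustics, and prove that this is automatic for one degree of freedom. Exponential decay requires a displacement tangent to an unstable manifold. A momentum boost is never tangent, and its echo decays faster than any exponential. Averaged over a window of displacements, the echo of a single packet obeys an explicit formula in any dimension. Its initial rate is the sum of the positive Lyapunov exponents. For one degree of freedom the rate switches at the Ehrenfest time to the order-two R\'enyi entropy, and we also find the exact amplitude of the mean echo for a sharp displacement.
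\end{abstract}

\maketitle

The fidelity, or Loschmidt echo, measures how well a quantum state survives an imperfect time reversal~\cite{peres}. For chaotic systems, semiclassical theory predicts a Lyapunov regime, in which the decay rate depends only on the classical instability~\cite{jalabert}. Silvestrov \textit{et al.}~\cite{stb} argued that at early times a typical packet loses fidelity doubly exponentially and that rare packets dominate the mean. They and Wang \textit{et al.}~\cite{wang}, who summed incoherently over stationary points of the action, concluded that the mean follows the average inverse stretching factor. These derivations do not control their errors. The rigorous results known to us for chaotic systems either stop short of the Ehrenfest time~\cite{bolte,combescure} or give no decay rate~\cite{riviere}.

Bevilaqua and Heller~\cite{bh} took the perturbation to be a phase space displacement, such as the boost received by a nucleus in neutron scattering. For a boost of $|\xi|$ packet widths they found the decaying term $e^{-|\xi|^2/2}e^{-\lambda t}/(\sqrt2|\xi|)$, with uniform hyperbolicity as the only hypothesis. The most complete theory we know of is that of Petitjean \textit{et al.}~\cite{pbhj,review}. It gives $e^{-|\xi|^2/2}e^{-\lambda t}$ times an undetermined factor of order one, plus a freeze term, and notes that fluctuations lower the observed $\lambda$. Both treatments rest on a diagonal approximation, and in both the direction of the displacement plays no role.

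Here we obtain the displacement echo with no diagonal approximation and no randomness in the Hamiltonian. The direction turns out to decide whether there is an exponential regime at all. Our results are a selection rule, Eq.~\eqref{rule}; a formula for a single packet, Eq.~\eqref{main}, with its consequences \eqref{early}--\eqref{mean}; and the law for a sharp displacement, Eq.~\eqref{sharp}.

Let $z=(q,p)$ lie on the torus $\mathbb R^{2d}/\Lambda$, where $\Lambda=2\pi\mathbb Z^{2d}$. Put $\hbar=\sigma^2=2\pi/N$ with $N$ even. The kicked rotor is
\[
U=e^{-i\hat p^2/2\hbar}e^{-iV(\hat q)/\hbar},\qquad V(q)=-\tfrac12q\cdot Bq+v(q),
\]
with $B$ a symmetric integer matrix and $v$ smooth and periodic. Its classical map $\Phi$ is $p'=p-\nabla V(q)$, $q'=q+p'$. For $\ell\in\Lambda$ we have $\Phi(z+\ell)=\Phi(z)+A\ell$, where $A$ is the linear map obtained for $v=0$. The displacement operators $T_z=e^{i(p\cdot\hat q-q\cdot\hat p)/\hbar}$ satisfy $UT_\ell=T_{A\ell}U$. As usual, states on the torus are represented by Schwartz functions on $\mathbb R^d$, with the scalar product
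\begin{equation}
\langle\psi'|\psi\rangle=\sum_{\ell\in\Lambda}(\psi',T_\ell\psi)_{L^2}.\label{torus}
\end{equation}
Both $U$ and the $T_z$ with $z\in\hbar\mathbb Z^{2d}$ are unitary for it. The coherent state $\ket\alpha$ is $T_\alpha$ applied to $(\pi\sigma^2)^{-d/4}e^{-x^2/2\sigma^2}$. The echo is
\begin{equation}
M(t,\alpha,\xi)=\big|\bra\alpha T_{\sigma\xi}^\dagger U^{-t}T_{\sigma\xi}U^t\ket\alpha\big|^2,\qquad \xi=(u,k)\in\sigma\mathbb Z^{2d}.\label{echo}
\end{equation}
Thus $u$ is the shift and $k$ the boost, in units of the packet width. The freeze term of Ref.~\cite{pbhj} vanishes for the nonzero boosts allowed here.

We assume that $\Phi$ is uniformly hyperbolic (Anosov), with stable and unstable spaces $E^s$ and $E^u$. We also assume that there are \textit{no caustics}, meaning that
\begin{equation}
E^u(z)=\{(u,R(z)u):u\in\mathbb R^d\}\quad\text{for all }z.\label{graph}
\end{equation}
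The slope $R$ is then symmetric and H\"older continuous. One step multiplies $u$ by $L(z)=1+R(z)-V''(q)$, and $R(\Phi z)=1-L(z)^{-1}$. Both assumptions hold, for example, when $V''$ is negative definite, because this recursion is then a contraction on $R\ge0$ and $L>1$. Write
\[
L_t(z)=L(\Phi^{t-1}z)\cdots L(z),\qquad J_t=|\det L_t|.
\]
Hyperbolicity gives $\|L_t^{-1}\|\le C\rho^t$ for some $\rho<1$.

Let $\lambda_{\max}=\lim t^{-1}\ln\sup\|D\Phi^t\|$. The shortest Ehrenfest time is $t_*=|\ln\hbar|/2\lambda_{\max}$. For $d=1$ we also use the packet's own Ehrenfest time $t_E(\alpha)$, the first $t$ with $\sigma J_t(\alpha)\ge1$. We fix a small $\epsilon>0$ and assume throughout that
\begin{equation}
t\le(2-\epsilon)t_*,\qquad\text{or}\qquad d=1\ \text{ and }\ t\le t_E(\alpha)+(1-\epsilon)t_*.\label{window}
\end{equation}
A bar denotes the average over the torus, and averages over $\alpha$ refer to the first alternative. We take $\hbar$ small and $\xi$ in a fixed bounded set. Constants $C,c>0$ do not depend on $\hbar,t,\alpha,\xi$, and $\asymp$ means equality up to such factors. We write $\jb\eta=1+|\eta|$, and call a term \textit{negligible} if it is $O(\hbar^n)$ for every $n$. By \eqref{window}, $J_t\le\hbar^{-C}$ and every positive power of $\sigma$ is $O(e^{-ct})$.

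A geometric picture explains what to expect. The evolved packet is a WKB state on a piece of unstable manifold. Such a state overlaps its translate only where the two manifolds intersect~\cite{chord}, and for a small displacement this requires $\xi\in E^u$. A boost is vertical, so it could only produce an overlap at a caustic.

For $d=1$, however, \textit{uniform hyperbolicity itself excludes caustics}. This is an analogue of Klingenberg's theorem for geodesic flows~\cite{klingenberg}, and it has a short proof. Since $D\Phi$ is a product of two shears, the line fields $E^u$ and $E^u\circ\Phi$ are homotopic. The pair of winding numbers of $E^u$ is therefore fixed by $A^T$. It vanishes, because the linear part of an Anosov map of a torus is hyperbolic~\cite{manning}. So the angle of $E^u$ from the vertical is a continuous real function $\Theta$ on the torus.

Lift the action of $D\Phi(z)$ on angles to the increasing map of $\mathbb R$ that sends $\Theta(z)$ to $\Theta(\Phi z)$. Since $D\Phi(z)$ always sends $(0,1)$ to $(1,1)$, this lift sends each $m\pi$ to $m\pi+a$. By continuity $a$ is a constant, and $a\ne0$. Say $a>0$; the other case is symmetric. For small $\delta$, $\Theta(z)>m\pi-\delta$ then implies $\Theta(\Phi z)>m\pi+\delta$. No point of the open set $|\Theta-m\pi|<\delta$ ever returns to it, so by Poincar\'e recurrence the set is empty. This proves \eqref{graph}.

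We now make the picture quantitative, in any dimension. The unstable manifold of $\Phi^t\alpha$ in $\mathbb R^{2d}$ is complete and Lagrangian, and has bounded slope. It is therefore a global graph $z_t(x)=(x,\nabla S_t(x))$ with $S_t''=R(z_t(x))$. By the unstable manifold theorem~\cite{kh}, the derivatives of $S_t$ of each order $\ge2$ are continuous functions of the point on the torus, and so are uniformly bounded. One step acts on positions by the diffeomorphism $x=g_t(y)=y+\nabla(S_t-V)(y)$, with $Dg_t=L$. We fix additive constants by $S_{t+1}(x)=S_t(y)-V(y)+|x-y|^2/2$.

Let $Y_t=(g_{t-1}\circ\dots\circ g_0)^{-1}$ give the initial position, and let $j_t=|\det DY_t|$, which is $1/J_t$ at the initial point. For derivatives of order $|a|\ge1$,
\begin{equation}
|\partial^aY_t|\le C_a\rho^t,\qquad|\partial^aj_t|\le C_aj_t,\qquad j_t(x')\le C\jb{x-x'}^Cj_t(x).\label{dist}
\end{equation}
The first bound follows from the chain rule by induction on $|a|$. The other two follow from $\ln j_t(x)=-\sum_{s=1}^t\ln J_1(\Phi^{-s}z_t(x))$, whose $s$th term is bounded and has derivatives $O(\rho^s)$.

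Let $\mathcal B$ be the space of smooth functions $b(x,\eta)$ for which all the seminorms $\sup\jb\eta^n|\partial^ab|$ are finite. With $q_\alpha$ the position of $\alpha$, define
\begin{equation}
\Psi_t[b](x)=\sigma^{-d/2}j_t(x)^{1/2}\,b(x,\eta_t(x))\,e^{iS_t(x)/\hbar},\qquad\eta_t(x)=\frac{Y_t(x)-q_\alpha}{\sigma}.\label{ansatz}
\end{equation}
The variable $\eta$ labels the initial point $\alpha_\eta=z_0(q_\alpha+\sigma\eta)$. Since $d\eta=\sigma^{-d}j_t\,dx$, bounded sets of $\mathcal B$ give bounded sets of $L^2$.

We first show that these states do not overlap their lattice images. Let $\Delta=\{\alpha_\eta:|\eta|\le\sigma^{-\kappa}\}$, with $\kappa>0$ small in terms of $\epsilon$. Any $t$ in \eqref{window} can be split as $t_1+t_2$ with
\[
\operatorname{diam}\Phi^{t_1}\Delta\le1,\qquad\sigma^{1-\kappa}\sup\|D\Phi^{-t_2}\|\le1.
\]
Indeed, $\sup\|D\Phi^{-s}\|=\sup\|D\Phi^s\|$ for a symplectic map, so any $t_1,t_2\le(1-\epsilon/3)t_*$ will do. For $d=1$ we have $\sigma J_s(\alpha)\le C\rho^{t_E-s}$ when $s\le t_E$. By \eqref{dist} this gives
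\begin{equation}
|\Phi^s\alpha_\eta-\Phi^s\alpha|\le\tfrac12\qquad\text{for }0\le s\le t_E-C(1+\ln\jb\eta),\label{close}
\end{equation}
so any $t_1\le t_E-\epsilon t_*/3$ will do as well. It follows that
\begin{equation}
|z-z'-\ell|\ge\sigma^{1-\kappa}\qquad\text{for }z,z'\in\Phi^t\Delta,\quad\ell\in\Lambda\setminus\{0\}.\label{sep}
\end{equation}
Otherwise, applying $\Phi^{-t_2}$ would give $|A^{-t_2}\ell|\le2$, which is impossible for a nonzero vector of $\Lambda$.

Now take $b,b'$ in a bounded set of $\mathcal B$ and consider $(\Psi_t[b'],T_\ell T_{\sigma\xi}\Psi_t[b])_{L^2}$. Cutting both amplitudes off smoothly to $|\eta|\le\sigma^{-\kappa}$ changes them negligibly in $\mathcal B$. It also changes the sum over $\ell$ negligibly, since each Schwartz seminorm of $T^\dagger_{\Phi^t\alpha}\Psi_t[b]$ is at most a power of $1/\hbar$ times a seminorm of $b$. After the cutoff, the phase of the overlap integral has gradient of length $|z-z'-\ell-\sigma\xi|/\hbar$, with $z,z'\in\Phi^t\Delta$. Its higher derivatives are $O(1/\hbar)$, and each derivative of the amplitude costs at most $C/\sigma$. For $\ell\ne0$, \eqref{sep} shows that each integration by parts gains $C\sigma^\kappa$, and it gains $C\sigma/|\ell|$ once $|\ell|>\hbar^{-C}$. Hence \textit{the terms $\ell\ne0$ of \eqref{torus} have a negligible sum}. In particular, $\Psi_t[b]$ has bounded norm on the torus.

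Next we propagate the packet. The leading order is the WKB scheme with a metaplectic correction of Schubert, Vallejos and Toscano~\cite{svt} (see also~\cite{taboada}). The echo is as small as a power of $\hbar$, so we need all orders, which we organize as in Ref.~\cite{an}. In the integral for $U\Psi_t[b]$ at $x=g_t(y)$, write the integration variable as $y+\sigma\zeta$. This gives exactly $U\Psi_t[b]=\Psi_{t+1}[K_t^\sigma b]$, where
\begin{align*}
K_t^\sigma b(x,\eta)&=\frac{|\det Dg_t(y)|^{1/2}}{(2\pi i)^{d/2}}\int e^{i\varphi}\sqrt{\frac{j_t(y+\sigma\zeta)}{j_t(y)}}\;b\Big(y+\sigma\zeta,\ \eta+\int_0^1DY_t(y+s\sigma\zeta)\zeta\,ds\Big)d\zeta,\\
\varphi&=\int_0^1(1-s)\,\zeta\cdot Dg_t(y+s\sigma\zeta)\zeta\,ds .
\end{align*}
Here $|\nabla_\zeta\varphi|=|g_t(y+\sigma\zeta)-g_t(y)|/\sigma\ge c|\zeta|$, and the higher $\zeta$-derivatives of $\varphi$ are bounded. Differentiate any number of times in $\sigma,x,\eta$ and multiply by a power of $\jb\eta$. By \eqref{dist}, all $\zeta$-derivatives of the resulting amplitude grow no faster than one fixed power of $\jb\zeta$. Repeated integration by parts in $\zeta$ therefore bounds the integral by a seminorm of $b$, uniformly in $t$, $\alpha$ and $\sigma\in[0,1]$. Taylor's formula now gives
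\[
K_t^\sigma=\sum_{m<n}\sigma^mK_{t,m}+O(\sigma^n),
\]
with coefficients and remainder equicontinuous on $\mathcal B$.

At $\sigma=0$ the integral is Gaussian. Up to a constant phase,
\[
K_{t,0}b(x,\eta)=e^{\frac i2\partial_\eta\cdot Q_t(y)\partial_\eta}b(y,\eta),\qquad Q_t=DY_t\,(Dg_t)^{-1}DY_t^T .
\]
In a product $K_{t-1,0}\cdots K_{s,0}$ the matrices $Q_m$ add. They are $O(\rho^{2m})$ with all derivatives, so these products are equicontinuous too. Define $b^{(m)}_{t+1}=\sum_{l\le m}K_{t,l}b_t^{(m-l)}$, where $b_0^{(0)}$ is the initial amplitude and $b_0^{(m)}=0$ for $m>0$. Induction on $m$ gives $b_t^{(m)}=O(\jb t^m)$ in $\mathcal B$. The sum $b_t=\sum_{m<n}\sigma^mb_t^{(m)}$ thus obeys $K_t^\sigma b_t-b_{t+1}=O(\sigma^n\jb t^n)$. By unitarity on the torus,
\begin{equation}
\big\|U^t\Psi_0[b_0]-\Psi_t[b_t]\big\|\le C_n\jb t^{n+1}\sigma^n .\label{prop}
\end{equation}

Up to a constant phase, $T_{\sigma\xi}\ket\alpha=\Psi_0[b_0^\xi]$ with
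\[
b_0^\xi=\pi^{-d/4}e^{-|\eta-u|^2/2+ik\cdot\eta-i\eta\cdot R(\alpha)\eta/2}+O(\sigma).
\]
Let $f_\alpha^\xi(\eta)$ be the result of applying $e^{\frac i2\partial_\eta\cdot Q(\alpha)\partial_\eta}$ to this Gaussian, where $Q=\sum_{m\ge0}L_{m+1}^{-1}L_m^{-T}$. The function $Q$ is H\"older continuous, with some exponent $\beta>0$. The sum of the $Q_m$ along the orbit ending at $x$ is $Q(z_0(Y_tx))+O(\rho^{2t})$, and its $x$-derivatives are $O(\sum_m\rho^{2m}\rho^{t-m})=O(\rho^t)$. Hence, up to a constant phase,
\begin{equation}
b_t^\xi(x,\eta)=f_\alpha^\xi(\eta)+O\big(e^{-ct}+|Y_t(x)-q_\alpha|^\beta\big).\label{lead}
\end{equation}
This holds with all derivatives in $x,\eta,\xi$ and with rapid decay in $\eta$.

The modulus of $f_\alpha^\xi$ has a geometric meaning. Let $P_z\xi\in\mathbb R^d$ be the position component of the projection of $\xi$ onto $E^u(z)$ along $E^s(z)$. In the variables $u$ and $\omega=k-Ru$ the tangent map reads $u'=Lu+\omega$, $\omega'=L^{-1}\omega$. Therefore $P_z\xi=\lim_tL_t^{-1}u_t=u+Q(z)\omega$. This is exactly how the chirp $e^{-i\eta\cdot R\eta/2}$, followed by $e^{\frac i2\partial\cdot Q\partial}$, transforms the position. The Wigner function of the original Gaussian has mean $\xi$ and covariance $1/2$, so
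\[
|f_z^\xi(\eta)|^2=\gamma_z(\eta-P_z\xi),
\]
where $\gamma_z$ is the centered normal density with covariance $P_zP_z^T/2$. Since $P_z^T(P_zP_z^T)^{-1}P_z$ is the orthogonal projector onto $E^s(z)^\perp$, we also have
\begin{equation}
\Omega(z,\xi)\equiv(2\pi)^d\int\gamma_z(\eta)\gamma_z(\eta-P_z\xi)\,d\eta=\frac{(2\pi)^{d/2}}{\sqrt{\det P_zP_z^T}}\;e^{-\frac12\dist(\xi,E^s(z))^2}.\label{omega}
\end{equation}

We insert \eqref{prop} into \eqref{echo}, drop the lattice images, and use Taylor's formula with second-order remainder for $S_t(x-\sigma u)$. For any prescribed $n$, this gives $M=|I|^2+O(\hbar^n)$ with
\begin{equation}
I=\sigma^{-d}\int j_t(x)F(x,\eta_t(x))\,e^{i\theta(x)/\sigma}dx,\qquad\theta(x)=k\cdot x-u\cdot\nabla S_t(x).\label{I}
\end{equation}
The amplitude $F$ is defined for all real $\xi$, and is bounded in $\mathcal B$ together with its $\xi$-derivatives. In the sense of \eqref{lead},
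\begin{equation}
F=e^{iu\cdot S_t''(x)u/2}\,f_\alpha^\xi(\eta)^*f_\alpha^0(\eta)+O\big(e^{-ct}+|Y_t(x)-q_\alpha|^\beta\big).\label{F}
\end{equation}

The phase in \eqref{I} has gradient $k-R(z_t(x))u$, and its higher derivatives are $O(|\xi|)$. Each derivative of the amplitude costs $C(1+\rho^t/\sigma)$, and $\sigma^{-d}j_t\,dx=d\eta$. Integration by parts gives our first result. \textit{If $\xi\neq0$ and $|k-R(z)u|\ge c|\xi|$ for all $z$, then for every $n$ and every packet}
\begin{equation}
M(t,\alpha,\xi)\le C_n\left(\frac{\sigma+\rho^t}{|\xi|}\right)^{n}.\label{rule}
\end{equation}
Every boost satisfies the hypothesis. For $|\xi|\asymp1$ the bound is smaller than any exponential of $t$. In particular, \textit{no uniformly hyperbolic kicked rotor with one degree of freedom has a Lyapunov regime under such boosts}, either for one packet or on average. Uniform hyperbolicity is therefore not sufficient for the decay found in Ref.~\cite{bh}.

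To find the exponential decay we must include the tangent displacements. We first allow a finite resolution in $\xi$, described by any fixed smooth window $w$ of compact support:
\[
M_w(t,\alpha)=\hbar^d\sum_{\xi\in\sigma\mathbb Z^{2d}}w(\xi)M(t,\alpha,\xi).
\]
By Poisson summation this equals $\sum_\ell\int w|I|^2e^{-i(k\cdot\ell_q-u\cdot\ell_p)/\sigma}d\xi$, up to $O(\hbar^n)$. Write $|I|^2$ as a double integral over $x$ and $x'$. The phase is linear in $\xi$, so the $\xi$-integral of $wFF'^*$ against it is bounded by
\[
C_n\jb\eta^{-n}\jb{\eta'}^{-n}\big\langle(z_t(x)-z_t(x')-\ell)/\sigma\big\rangle^{-n}.
\]
By \eqref{sep}, the terms $\ell\ne0$ have a negligible sum.

In the term $\ell=0$ put $x'=x+\sigma y$. It becomes
\[
\int d\eta\int dy\;j_t(x')\int d\xi\;w\,F(x,\eta)F(x',\eta')^*\,e^{-iy\cdot(k-\tilde Ru)},
\]
where $\tilde R=\int_0^1S_t''(x+s\sigma y)\,ds$ and $\eta'=\eta+O(\rho^t|y|)$. Replace $x',\eta',\tilde R$ by $x,\eta,S_t''(x)$. By \eqref{dist} and integration by parts in $k$, this changes the integrand of the $\eta$ and $y$ integrals by at most $C_n(\sigma+\rho^t)j_t(x)\jb\eta^{-n}\jb y^{-n}$. The $y$-integral then gives $(2\pi)^d\delta(k-S_t''(x)u)$, and \eqref{F} supplies $|F|^2$. This proves our second result. \textit{For every packet and every $n>d$,}
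\begin{equation}
M_w(t,\alpha)=(2\pi)^d\iint\frac{w(\xi)\,\gamma_\alpha(\eta)\,\gamma_\alpha(\eta-P_\alpha\xi)}{J_t(\alpha_\eta)}\,du\,d\eta+O\!\left(e^{-ct}\int\frac{\jb\eta^{-n}d\eta}{J_t(\alpha_\eta)}\right),\label{main}
\end{equation}
\textit{where $\xi=(u,R(\Phi^t\alpha_\eta)u)$ runs over the unstable space at the final point.}

Only classical quantities remain in \eqref{main}. To evaluate them we use the following facts from Ref.~\cite{bowen}. A Markov partition codes $\Phi$ as a mixing subshift of finite type. Volume is the equilibrium state of $-\phi$, where $\phi=\ln J_1$, and the pressure $\mathcal P(-\phi)$ is zero. Up to a coboundary, $\phi$ equals a H\"older function $\phi_+$ of the future symbols whose transfer operator satisfies $\mathcal L_{-\phi_+}1=1$. By Ruelle's theorem, $e^{h_2t}\mathcal L^t_{-2\phi_+}G\to h\int G\,d\nu$ uniformly for continuous $G$. Here $h>0$, $\nu$ has full support, and
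\[
h_2=-\mathcal P(-2\phi)
\]
is the order-two R\'enyi entropy. The variational principle gives $h_2\le h_{\rm KS}=\overline\phi$, the sum of the positive Lyapunov exponents. Equality holds only if $-\phi$ and $-2\phi$ have the same equilibrium state, that is, if $\phi$ has the same mean on all periodic orbits.

For functions $G,G'$ of the future symbols, the average of $G\,e^{-\sum_{s<t}\phi_+\circ\Phi^s}\,G'\circ\Phi^t$ equals that of $G'\mathcal L^t_{-2\phi_+}G$. Dependence on finitely many past symbols is removed by a fixed time shift. That shift and the coboundary only multiply $G$ and $G'$ by fixed positive functions. By density, there are finite measures $\nu_\pm$ of full support on the torus such that
\begin{equation}
e^{h_2t}\;\overline{J_t(z)^{-1}G(z,\Phi^tz)}\ \longrightarrow\ \iint G\,d\nu_-\,d\nu_+\label{rpf}
\end{equation}
for every continuous $G$.

For $d=1$, an unstable fiber of the partition splits into $t$-step cylinders of lengths $\asymp J_t^{-1}$. By Ruelle's theorem the sum of $J_t^{-2}$ over them is $\asymp e^{-h_2t}$. An unstable segment of length $\asymp1$ is covered by boundedly many fibers, and contains one after boundedly many steps. On every such segment, therefore,
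\begin{equation}
\int J_t^{-1}dq\asymp e^{-h_2t}.\label{segment}
\end{equation}

Suppose now that $w\ge0$ does not vanish identically on any $E^u(z)$, and that $t$ exceeds a large constant. The main term of \eqref{main} lies between $c\int_{|\eta|\le1}J_t^{-1}d\eta$ and $C\int\jb\eta^{-n}J_t^{-1}d\eta$. If $t\le(1-\epsilon)t_*$, then $\Phi^t\Delta$ has diameter at most one, so $J_t\asymp J_t(\alpha)$ on $\Delta$. The region outside $\Delta$ does not matter when $n$ is large. Thus \textit{in any dimension}
\begin{equation}
M_w(t,\alpha)\asymp1/J_t(\alpha),\qquad t\le(1-\epsilon)t_*.\label{early}
\end{equation}
For almost every $\alpha$ this is $e^{-(h_{\rm KS}+o(1))t}$, so all the positive exponents contribute.

For $d=1$ we can follow the packet further. By \eqref{dist} and \eqref{close}, the ratio $J_s(\alpha_\eta)/J_s(\alpha)$ and its inverse are at most $C\jb\eta^C$ for $s\le t_E$. This extends \eqref{early} up to $t_E$. For later times write $J_t=J_{t_E}\cdot J_{t-t_E}\circ\Phi^{t_E}$ and use the position at time $t_E$ as integration variable. The interval $|\eta|\le1$ becomes a segment of length $\asymp1$, on which $J_{t_E}\asymp1/\sigma$. By \eqref{segment} it contributes $\asymp\sigma e^{-h_2(t-t_E)}$ to $\int J_t^{-1}d\eta$. Any other unit interval contributes at most $C\jb\eta^C$ times as much. Hence \textit{the echo of a single packet has two slopes:}
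\begin{equation}
M_w(t,\alpha)\asymp\begin{cases}1/J_t(\alpha),&t\le t_E(\alpha),\\[2pt]\sqrt\hbar\;e^{-h_2(t-t_E(\alpha))},&t_E(\alpha)\le t\le t_E(\alpha)+(1-\epsilon)t_*.\end{cases}\label{kink}
\end{equation}
A typical packet decays at the Lyapunov rate until it has spread across the torus. From then on its least stretched parts dominate.

We can also average \eqref{main} over $\alpha$, in any dimension and for any $w$. Along unstable manifolds, volume has conditional densities whose ratio at $z'$ and $z$ is $\prod_{s\ge1}J_1(\Phi^{-s}z)/J_1(\Phi^{-s}z')$~\cite{ps}. As in \eqref{dist}, the substitution $z=\alpha_\eta$ therefore has Jacobian $1+O(\sigma\jb\eta^C)$. Also $P_\alpha=P_z+O(|\sigma\eta|^\beta)$. The $\eta$-integral then reduces to \eqref{omega}, and \eqref{rpf} gives, as $t\to\infty$,
\begin{equation}
e^{h_2t}\,\overline{M_w}\ \longrightarrow\ \iiint w(\xi)\,\Omega(z,\xi)\Big|_{\xi=(u,R(z')u)}du\,d\nu_-(z)\,d\nu_+(z').\label{mean}
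\end{equation}

Finally we remove the window, for $d=1$, and treat the quantity of Refs.~\cite{bh,pbhj}: a sharp displacement, averaged over packets. We use the stationary points as in Ref.~\cite{wang}, but bound their interference instead of assuming random phases. Call a slope $s$ \textit{regular} if the derivative of $R$ along unstable manifolds is nonzero wherever $R=s$. Regular slopes form an open set. Let $\xi$ stay in a compact set on which $u\ne0$ and $k/u$ is regular.

Then $|\theta'|+|\theta''|\ge c$, so the zeros $x_m$ of $\theta'$ are uniformly separated and nondegenerate. Surround them by cutoffs $\chi_m$ of small fixed width, with gaps of fixed length between the supports. Let $I_m$ be \eqref{I} with $\chi_m$ inserted, and put $\mu_m=j_t(x_m)$. As in \eqref{rule}, $I-\sum I_m=O((\sigma+\rho^t)^n)$.

Van der Corput's lemma~\cite{stein} bounds $\int ge^{i\theta/\sigma}dx$ by $C\sqrt\sigma\int|g'|$ when $g$ is supported in an interval on which $|\theta''|\ge c$. It gives
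\[
|I_m|\le C\sqrt\sigma\,(1+\mu_m/\sigma)\int_{H_m}\jb\eta^{-4}d\eta,\qquad H_m=\eta_t(\operatorname{supp}\chi_m).
\]
Because of the gaps, $H_m$ is at distance at least $c\mu_m/\sigma$ from every other $H_{m'}$. On $H_m\times H_{m'}$ we thus have $(1+\mu_m/\sigma)(1+\mu_{m'}/\sigma)\le C\jb\eta^2\jb{\eta'}^2$. Therefore
\begin{equation}
\sum_{m\ne m'}|I_m||I_{m'}|\le C\sigma.\label{cross}
\end{equation}

For the diagonal terms, let $\alpha$ move along one unstable manifold, with position $q$. The functions $\theta$, $Y_t$ and $j_t$ do not change. If $F$ were a fixed product $g(x)f(\eta)$, Plancherel's theorem would give
\[
\int|I_m|^2dq=\frac1{2\pi\sigma}\int|\hat f(\omega)|^2\,\Big|\int\chi_mj_t\,g\,e^{i(\theta+\omega Y_t)/\sigma}dx\Big|^2d\omega,
\]
where $\hat f(\omega)=\int fe^{-i\omega\eta}d\eta$. The inner integral is at most $C\sqrt\sigma\mu_m\|g\|_{C^1}$ for every $\omega$. For $|\omega|\mu_m$ below a small constant this is van der Corput's lemma. Otherwise $|\theta'+\omega Y_t'|\ge c|\omega|\mu_m$ on the narrow support of $\chi_m$, and one integration by parts suffices. Since $Y_t'\to0$ with all derivatives, stationary phase at fixed $\omega$ and dominated convergence give
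\begin{equation}
\int|I_m|^2dq=\left(\frac{2\pi|g(x_m)|^2\|f\|_{L^2}^2}{|\theta''(x_m)|}+o(1)\right)\mu_m^2\label{diag}
\end{equation}
as $t\to\infty$, uniformly in $m$.

A general amplitude, even one depending on $q$, can be expanded near $x_m$ in a Fourier series in $x$ and in Hermite functions of $\eta$. The coefficients decrease rapidly, uniformly in $q$. So the $L^2(dq)$ norm of $I_m$ is always at most $C\mu_m$ times a seminorm of the amplitude near $x_m$.

Put $y_m=Y_t(x_m)$ and $\delta=(\sigma+\rho^t)^{1/2}$. For $|q-y_m|\le\delta$, the true $F$ is within $o(1)$ of the product in \eqref{F} with $\alpha$ replaced by $z_0(y_m)$. For $|q-y_m|>\delta$ only $|\eta|\ge c\sigma^{-1/2}$ occurs, and there both amplitudes are $o(1)$. Thus \eqref{diag} holds for the true $F$, with numerator $\Omega(z_0(y_m),\xi)$, and its weight concentrates at $q=y_m$.

Now let $a(q)$ be continuous with compact support. Points $y_m$ at distance more than one from the support contribute negligibly. The others have $\sum\mu_m^2\le Ce^{-h_2t}$ by \eqref{segment}. Together with \eqref{cross} this yields
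\[
\int aM\,dq=\sum_m\frac{a(y_m)\,\Omega(z_0(y_m),\xi)\,\mu_m^2}{|\theta''(x_m)|}+o(e^{-h_2t})+O(\sigma).
\]
The sum equals $\int a\,\Omega\,J_t^{-1}\delta(k-uR(\Phi^tz))\,dq$. We integrate over the unstable manifolds, taking for $a$ the conditional densities times a partition of unity. The main term of $\overline M$ becomes $|u|^{-1}\mathcal D_t(k/u)$, where
\[
\mathcal D_t(s)=\overline{\Omega(z,\xi)\,J_t(z)^{-1}\,\delta(s-R(\Phi^tz))}.
\]
A small change of a regular $s$ moves each $x_m$ by a proportional amount, and so changes each term by a small multiple of $\mu_m^2$. The functions $e^{h_2t}\mathcal D_t$ are therefore locally bounded and equicontinuous on the regular slopes. They converge weakly by \eqref{rpf}, hence locally uniformly. In particular, the distribution of $R$ under $\nu_+$ has a continuous density $\mathcal D$ on the regular slopes. This is our third result. \textit{For $d=1$ and regular $k/u$, as $t\to\infty$ with $t\le(2-\epsilon)t_*$,}
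\begin{equation}
\overline M=\left[\frac{\mathcal D(k/u)}{|u|}\int\Omega(z,\xi)\,d\nu_-(z)+o(1)\right]e^{-h_2t}+O(\sqrt\hbar).\label{sharp}
\end{equation}

The amplitude in \eqref{sharp} is positive exactly when the regular slope $k/u$ is a value of $R$. Indeed, every unstable manifold is dense~\cite{kh}, so in that case every segment of some fixed length contains a point $x_m$, and \eqref{segment} gives $\sum\mu_m^2\ge ce^{-h_2t}$. Equation~\eqref{sharp} confirms the inverse dependence on the size of the displacement found in Ref.~\cite{bh}. The directional factor $\mathcal D$ is absent from the earlier formulas. Their Gaussian $e^{-|\xi|^2/2}$ must also be replaced, since by \eqref{omega} only the distance of $\xi$ from the stable direction counts.

Two examples illustrate these formulas. For a cat map ($v=0$, $d=1$) one has $U^{-t}T_zU^t=T_{A^{-t}z}$, so $M=e^{-|A^{-t}\xi-\xi|^2/2}$ apart from lattice images. For large $t$, as $k$ crosses $Ru$, the vector $A^{-t}\xi$ sweeps along $E^s$ at speed $J_t(PP^T)^{1/2}$. The $k$-integral is then asymptotic to $\Omega/J_t$, in agreement with \eqref{main}. If $w\ge0$ and $w(0)>0$, the term $\xi=0$ alone contributes $\asymp\hbar$ to $M_w$, and $1/J_t$ reaches this level at $t=2t_*$. So the factor $2$ in \eqref{window} cannot be increased in general.

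For a nonlinear example take $V=-\frac52q^2+\cos q$. Then $L=6+R+\cos q\ge5$ and $0.8\le R\le1$. By \eqref{rule}, neither boosts nor pure shifts have an exponential regime. Derivatives along unstable manifolds obey $R'(\Phi z)=(R'-\sin q)/L^3$, so $|R'|<0.01$. The slope $R(\Phi z)=6/7$ occurs where $L=7$, which does happen, since $L>7$ at $q=0$ and $L<7$ at $q=\pi$. At such points $0\le\cos q\le0.2$, so $R'(\Phi z)\ne0$. Hence \eqref{sharp} holds with a positive amplitude for $k/u$ near $6/7$. The fixed points satisfy $5q+\sin q\in2\pi\mathbb Z$, and their traces $7+\cos q$ are not all equal. So $h_2<\lambda$, and the two slopes in \eqref{kink} differ for almost every packet.

To summarize, the exponential decay of the displacement echo comes from tangencies between the displacement and the unstable manifolds. They determine whether it occurs and with what amplitude. Its rate is the Kolmogorov--Sinai entropy for a typical localized packet averaged over displacements, and $h_2$ for the mean over packets. The sharp law \eqref{sharp} is established only down to the level $\sqrt\hbar$, while \eqref{rule} and \eqref{main} hold throughout \eqref{window}. We have not treated the long-time freeze. The standard map used in the numerical tests of Refs.~\cite{bh,pbhj} is not uniformly hyperbolic, so those data do not conflict with \eqref{rule}. Our results suggest, without proving it, that the decay seen there is produced by the caustics of that map.

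\end{document}
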